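\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{subsubsection}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\bk}{{\bar k}}
\newcommand{\bQl}{\overline{\mathbb Q}_\ell}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{The relative twist formula by stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

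\begin{abstract}
We give a short proof of the relative twist formula of Yang and Zhao,
including the twist formula over a finite field on which their argument
depends. Neither local $\varepsilon$-factors nor the product formula are
used. The formula comes instead from comparing two stalks of a smooth sheaf
of rank one on the projective line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensoring an $\ell$-adic sheaf with a local system changes the determinant of
its cohomology by a factor that can be read off from the characteristic cycle.
Umezaki, Yang and Zhao \cite{UYZ} proved this over a finite field, and Yang and
Zhao \cite{YZ} deduced a version for families. This note proves both
statements directly.

\subsection{Twist formula over a finite field}
\subsubsection{}\label{sub:absolute}
Let $X$ be a smooth projective scheme of pure dimension $n$ over a finite field
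$k$. Let $\F\in D^b_c(X,\Lambda)$, and let $\G$ be a smooth sheaf of rank $m$
on $X$. For a $0$-cycle $z=\sum n_x[x]$, put
\[
\langle\G,z\rangle=\prod_x\det(\Frob_x;\G_{\bar x})^{n_x}\in\Lambda^\times.
\]
This is $\det\G$ composed with the reciprocity map
$CH_0(X)\to\pi_1^{\rm ab}(X)$, so it depends only on the class of $z$. The
\emph{characteristic class} $cc_X(\F)\in CH_0(X)$ is the intersection of the
characteristic cycle $CC(\F)$ with the zero section of $T^*X$.

\begin{theorem}[{\cite[Theorem 1.5]{UYZ}}]\label{thm:abs}
We have $\chi(X_\bk,\F\otimes\G)=m\cdot\chi(X_\bk,\F)$ and
\begin{equation}\label{eq:abs}
\frac{\det(\Frob_k;R\Gamma(X_\bk,\F\otimes\G))}
     {\det(\Frob_k;R\Gamma(X_\bk,\F))^m}
=\langle\G,cc_X(\F)\rangle.
\end{equation}
\end{theorem}

The equality of Euler characteristics goes back to Deligne; we include it
because it is part of our induction. A form of \eqref{eq:abs} was conjectured
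by Kato and T.~Saito \cite[Conjecture 4.3.11]{KS08}, and the case $\F=\Lambda$
is due to S.~Saito \cite{SS84}. Guignard \cite{Gui} derived a twist formula for
proper schemes over perfect fields from a product formula on curves. He relies
on \cite{UYZ} to identify his $0$-cycle with $cc_X(\F)$. Takeuchi's epsilon
cycles \cite{Tak} give \eqref{eq:abs} up to roots of unity.

\subsection{Twist formula in families}
\subsubsection{}\label{sub:relative}
Let $S$ be a smooth connected $k$-scheme of dimension $r$, and let
$f\colon X\to S$ be smooth and projective of pure relative dimension $n$. Let
$\F\in D^b_c(X,\Lambda)$, and let $\G$ be a smooth sheaf of rank $m$ on $X$.

For $z\in CH^n(X)$, the pairing
$CH^n(X)\times\pi_1^{\rm ab}(S)\to\pi_1^{\rm ab}(X)$ of
\cite[Proposition 1]{Sai94} turns $\det\G$ into a smooth sheaf $\det\G(z)$ of
rank one on $S$. The pairing is compatible with restriction to fibers, and on
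a fiber it is given by the transfer. So if $i_s\colon X_s\to X$ is the fiber
over a closed point $s$, then
\begin{equation}\label{eq:pairing}
\Frob_s\ \text{acts on}\ \det\G(z)\ \text{by}\
\langle\G|_{X_s},i_s^!z\rangle.
\end{equation}

The morphism $f$ is \emph{$SS(\F)$-transversal} if the singular support
$SS(\F)$ contains no non-zero vector of the kernel of $T^*X\to T^*(X/S)$. In
that case the refined Gysin map of the zero section $0_{X/S}$ of $T^*(X/S)$
defines the \emph{relative characteristic class} \cite[Definition 2.4.3]{YZ}
\begin{equation}\label{eq:rcc}
cc_{X/S}(\F)=(-1)^r\,0_{X/S}^!\,CC(\F)\in CH^n(X).
\end{equation}

\begin{theorem}[Relative twist formula]\label{thm:rel}
If $f$ is $SS(\F)$-transversal, there is an isomorphism of smooth sheaves of
rank one on $S$
\[
\det Rf_*(\F\otimes\G)\cong
(\det Rf_*\F)^{\otimes m}\otimes\det\G(cc_{X/S}(\F)).
\]
\end{theorem}

This contains \cite[Theorem 2.4.4]{YZ}, where $f$ is assumed to be
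\emph{properly} $SS(\F)$-transversal.

\subsection{The method}
\subsubsection{}
In \cite{YZ}, Chebotarev's theorem reduces the relative formula to
Theorem~\ref{thm:abs}, and the work lies in the latter. Its proof in \cite{UYZ}
is an induction on the dimension by means of a pencil, following \cite{SS84}.
The inductive step uses the theory of local constants and the product formula
of Deligne and Laumon \cite{Del73,Lau87}. It also uses a blow-up formula and a
fibration formula for cycles, and an existence theorem for good pencils.

We keep the reduction and the induction, and replace the inductive step. A
general pencil in any projective embedding will do. Push $\F\otimes\G$ and $\F$
forward along it, and let $\widehat\cA$ and $\widehat\cB$ be the Fourier
transforms of the results. The main observation is that
\[
\det\widehat\cA\otimes(\det\widehat\cB)^{\otimes-m}
\]
is unramified everywhere on $\PP^1$. Frobenius therefore acts by the same
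scalar at $0$ and at $\infty$, and this equality is the required recursion for
the left side of \eqref{eq:abs} (Proposition~\ref{prop:det}). The matching
recursion for the right side (Proposition~\ref{prop:cycle}) is the expansion of
\[
\frac1{(1-h)^2}=\Bigl(1+\frac h{1-h}\Bigr)^2,
\]
where $h$ is the hyperplane class.

\subsubsection{}
The idea of comparing the determinant of a Fourier transform at $0$ and at
$\infty$ is Laumon's \cite{Lau87}. To obtain the product formula from it, he has
to identify the determinant of the local Fourier transform with a local
constant. In the quotient above these determinants cancel, and only the
dimension of the local Fourier transform is needed.

Proposition~\ref{prop:cycle} takes the place of the two cycle formulas of
\cite[\S3]{UYZ}. Its proof uses the closure of $CC(\F)$ in the projective
completion of $T^*X$, as do \cite[\S6]{Sai17} and
\cite[Proposition 2.5.2]{YZ}. For Segre classes and logarithmic cotangent
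bundles in the study of complex characteristic cycles, see \cite{MRWW} and the
references there.

Beyond general facts on \'etale cohomology and intersection theory, we quote
three properties of $SS$ and $CC$ (see \ref{sub:cc}) and the dimension formula
\eqref{eq:rank}. None of these concerns the action of Frobenius.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item The field $k$ is finite of characteristic $p$, and $\Frob$ denotes
geometric Frobenius. The coefficient field $\Lambda$ is either finite of
characteristic $\ell\ne p$ or equal to $\bQl$.
\item A constructible complex is \emph{smooth} if its cohomology sheaves are
lisse. Dimensions and determinants of complexes are alternating sums and
products, and $\dimtot=\dim+\mathrm{Sw}$.
\item For a morphism $\pi$ to a curve, $R\Phi_y(\F,\pi)$ is the stalk of the
vanishing cycles at a geometric point $y$, that is, the cone of
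$\F_y\to R\Psi_y(\F,\pi)$.
\item We write $\{\alpha\}_d$ for the part of dimension $d$ of a cycle class
$\alpha$. Push-forwards along closed immersions are omitted from the notation.
\end{enumerate}

\section{Characteristic class and pencils}

\subsection{Singular support and characteristic cycle}
\subsubsection{}\label{sub:cc}
Let $X$ be smooth of pure dimension $n$ over $k$, and let
$\F\in D^b_c(X,\Lambda)$. The singular support $SS(\F)\subseteq T^*X$ is a
closed conical subset of pure dimension $n$, and $CC(\F)$ is an integral
combination of its components. Both commute with \'etale pull-back, in
particular with finite extensions of $k$. We use the following results of
Beilinson and T.~Saito.

\begin{enumerate}
\item[(A)] \cite[Theorem 1.3]{Bei16} Let
$X\xleftarrow{\rho}Y\xrightarrow{\pi}T$ be morphisms of smooth schemes. Suppose
that at each geometric point of $Y$, the equation $\rho^*\alpha=\pi^*\beta$
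with $\alpha\in SS(\F)$ and $\beta\in T^*T$ forces $\alpha=0$ and $\beta=0$.
Then $\pi$ is locally acyclic relative to $\rho^*\F$.

\item[(B)] \cite[Theorem 5.9]{Sai17} Let $\pi$ be a function near a closed
point $y$, and suppose that $d\pi$ avoids $SS(\F)$ outside $y$. Then the
intersection multiplicity at $y$ is given by the Milnor formula
\[
(CC(\F),d\pi)_y=-\dimtot R\Phi_{\bar y}(\F,\pi).
\]

\item[(C)] \cite[Theorem 7.6]{Sai17} Let $i\colon W\to X$ be a smooth closed
subscheme of pure codimension $e$. Suppose that $W$ is \emph{properly
transversal} to $SS(\F)$: no non-zero conormal vector of $W$ lies in $SS(\F)$,
and $\dim SS(\F)|_W\le n-e$. Then $di\colon T^*X|_W\to T^*W$ is finite on
$SS(\F)|_W$, and
\[
CC(\F|_W)=(-1)^e\,di_*\,i^!CC(\F),
\]
where $i^!$ is the Gysin map from cycles on $T^*X$ to cycles on $T^*X|_W$.
\end{enumerate}
For $\Lambda=\bQl$ these statements follow from the case of finite coefficients
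by choosing an integral model with the same singular support; see
\cite[\S5]{UYZ} and \cite[\S1.5]{Bar}.

\subsection{Segre class}
\subsubsection{}
Let $E$ be a vector bundle on $X$, and let $\gamma$ be a $d$-cycle on $E$ with
conical components and support $|\gamma|$. Let $\bar\gamma$ be its closure in
the bundle of lines $q\colon\PP(E\oplus1)\to X$, and put
$\xi=c_1(\mathcal O(1))$. The Segre class \cite[\S4.1]{Ful} of $\gamma$ is
\[
\Seg(\gamma)=\sum_{j\ge0}q_*(\xi^j\cap\bar\gamma).
\]
We abbreviate $\Seg(CC(\F))$ to $\Seg(\F)$. Every cycle class in this note is
computed by the following lemma, a variant of \cite[Example 4.1.8]{Ful}.

\begin{lemma}\label{lem:segre}
Let $u\colon E\to E'$ be a linear map to a vector bundle of rank $e$ which
kills no non-zero vector of $|\gamma|$. Let $\omega$ be a section of $E'$. Then
$|\gamma|\cap u^{-1}(\omega)$ is proper over $X$, and the refined Gysin class
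$\omega^!\gamma$ on it has image $\{c(E')\cap\Seg(\gamma)\}_{d-e}$ in
$CH_{d-e}(X)$.
\end{lemma}

\begin{proof}
Let $(v,z)$ be the tautological section of $(q^*E\oplus1)(1)$, so that $E$ is
the open set $z\ne0$. By hypothesis, the section $u(v)-z\omega$ of $q^*E'(1)$
has no zero on $|\bar\gamma|\cap\{z=0\}$. Its zero locus on $|\bar\gamma|$ is
therefore $|\gamma|\cap u^{-1}(\omega)$, and its localized top Chern class
\cite[\S14.1]{Ful} is $\omega^!\gamma$. The image in $X$ is
\[
q_*\bigl(c_e(q^*E'(1))\cap\bar\gamma\bigr)
=\sum_jc_{e-j}(E')\cap q_*(\xi^j\cap\bar\gamma).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:restrict}
For $i\colon W\to X$ as in {\rm(C)}, we have
\[
cc_W(\F|_W)=(-1)^e\,\{c(\Omega^1_W)\cap i^!\Seg(\F)\}_0.
\]
\end{corollary}

\begin{proof}
Over $W$, the part at infinity of the closure of $SS(\F)$ is the
projectivization of $SS(\F)|_W$, which has dimension less than $n-e$. Hence
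$i^!\overline{CC(\F)}$ is the closure of $i^!CC(\F)$, and so
$\Seg(i^!CC(\F))=i^!\Seg(\F)$. Now use (C), and apply Lemma~\ref{lem:segre} on
$W$ with $u=di$ and $\omega=0$.
\end{proof}

\subsection{General pencils}
\subsubsection{}\label{sub:pencil}
Suppose now that $X$ is closed in a projective space, and let $V$ be the space
of linear forms on that space. Let $C$ be the union of $SS(\F)$ and the zero
section. If $g\in V$ vanishes at $x\in X$, then $dg(x)\in T^*_xX$ is defined up
to a non-zero scalar. Put
\[
\Gamma=\{(x,g)\in X\times V : g(x)=0,\ dg(x)\in C\}.
\]
Given $(g_0,g_\infty)\in V^2$, write $g_a=g_0-ag_\infty$ for $a\in\Aff^1$. For
$a\in\PP^1$ let $H_a\subseteq X$ be the zero scheme of $g_a$, and put
\[
H=H_\infty,\qquad Z=H_0\cap H_\infty,\qquad
\Sigma=\{(x,a)\in X\times\PP^1:(x,g_a)\in\Gamma\}.
\]
We call the pencil $(g_0,g_\infty)$ \emph{general} if
\begin{enumerate}
\item $\Sigma$ is finite and has no point above $H_0\cup H_\infty$;
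\item $\dim C|_H\le n-1$ and $\dim C|_Z\le n-2$.
\end{enumerate}
Since $C$ contains the zero section, (1) shows that $H_0$, $H_\infty$ and $Z$
are smooth of codimensions $1$, $1$ and $2$ (or empty), and that none of their
non-zero conormal vectors lies in $C$. By (2), $H$ and $Z$ are then properly
transversal to $SS(\F)$.

\begin{lemma}\label{lem:pencil}
A general pencil exists over every finite extension of $k$ of sufficiently
large degree.
\end{lemma}

\begin{proof}
Put $N=\dim V$. The forms vanishing at $x$ map onto $T^*_xX$ with a kernel of
dimension $N-1-n$. As $\dim C=n$, we get $\dim\Gamma=N-1$. Let the pencil vary,
so that the sets $\Sigma$ form a closed subset of $X\times\PP^1\times V^2$. Its
fiber over $a\in\PP^1$ is identified with $\Gamma\times V$ by $(x,g_a,g_{a'})$,
for any fixed $a'\ne a$. So this subset has dimension $2N$. A point of it with
$x\in H_0\cup H_\infty$ satisfies $a\in\{0,\infty\}$ or $g_{a'}(x)=0$, and such
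points form a subset of dimension at most $2N-1$. Thus (1) holds on a dense
open subset of $V^2$. So does (2), because the families of the sets $C|_H$ and
$C|_Z$ have codimensions $1$ and $2$ in $C\times V^2$. Finally, a dense open
subset of an affine space has points over every sufficiently large finite
extension of $k$.
\end{proof}

\subsubsection{}
Fix a general pencil over $k$, and put $\pi=g_0/g_\infty$ and
$D=H_0\cup H_\infty$. Projection to $X$ identifies $\Sigma$ with the set of
points $y\in X-D$ where $d\pi(y)\in C$. Define a $0$-cycle on $X$ by
\begin{equation}\label{eq:mu}
\mu=\sum_{y\in\Sigma}\mu_y[y],\qquad
\mu_y=-\dimtot R\Phi_{\bar y}(\F,\pi).
\end{equation}

\begin{proposition}\label{prop:cycle}
In $CH_0(X)$ we have
\[
\mu=cc_X(\F)-2\,cc_H(\F|_H)+cc_Z(\F|_Z).
\]
\end{proposition}

\begin{proof}
Let $h$ be the hyperplane class, and put $w=c(\Omega^1_X)\cap\Seg(\F)$. By
Corollary~\ref{cor:restrict} and the conormal sequences,
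\[
cc_X(\F)=\{w\}_0,\quad
cc_H(\F|_H)=-\Bigl\{\frac{h}{1-h}\,w\Bigr\}_0,\quad
cc_Z(\F|_Z)=\Bigl\{\frac{h^2}{(1-h)^2}\,w\Bigr\}_0.
\]
The right side of the assertion is therefore $\{(1-h)^{-2}w\}_0$.

Apply Lemma~\ref{lem:segre} to $u\colon\Omega^1_X\to\Omega^1_X(\log D)$ and
$\omega=d\pi/\pi$. The hypothesis holds because the kernel of $u$ at $x$ is
spanned by the conormal vectors of the branches of $D$ through $x$. The residue
sequence gives $c(\Omega^1_X(\log D))=c(\Omega^1_X)(1-h)^{-2}$, so
$\omega^!CC(\F)$ has class $\{(1-h)^{-2}w\}_0$. At a point of $D$ the form
$\omega$ has a residue $\pm1$, so it is not in the image of $u$. Outside $D$ it
is a unit multiple of $d\pi$, and $CC(\F)$ is conical. Hence
$\omega^!CC(\F)=\mu$ by (B).
\end{proof}

\section{Relative twist formula}

\subsection{Stationary phase}
We recall the part of Laumon's method that we need.

\subsubsection{}
After a finite extension of $\Lambda$, fix a non-trivial character
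$\psi\colon\mathbb F_p\to\Lambda^\times$. Let $\cL$ be the Artin--Schreier sheaf
$\cL_\psi(xt)$ on $\Aff^1_x\times\Aff^1_t$, extended by zero to
$\PP^1\times\PP^1$. For $\cA\in D^b_c(\PP^1,\Lambda)$ and $a,b\in\PP^1(\bk)$,
put
\[
\widehat\cA=R\pr_{2*}(\pr_1^*\cA\otimes\cL),\qquad
\Phi_{a,b}(\cA)=R\Phi_{(a,b)}(\pr_1^*\cA\otimes\cL,\pr_2).
\]
Then $\Phi_{a,b}$ is a triangulated functor of the restriction of $\cA$ to the
strict henselization $T_a$ of $\PP^1$ at $a$. It commutes with tensoring by a
constant complex.

Let $a\ne\infty$, let $j$ be the inclusion of the generic point of $T_a$, and
let $M$ be a constructible complex on that point. Put
$\mathfrak F_a(M)=\Phi_{a,\infty}(j_!M)$. Up to a shift by one, this is
Laumon's local Fourier transform, and
\begin{equation}\label{eq:rank}
\dim\mathfrak F_a(M)=-\dimtot M.
\end{equation}
For $a=0$ and $\Lambda=\bQl$ this is \cite[2.4.2.2 and 2.4.3(i)]{Lau87}.
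Translation by $a$ tensors $\cL$ with a sheaf of rank one from the $t$-line,
which does not change dimensions. The case of finite $\Lambda$ follows as well.
Indeed, both sides are additive and compatible with reduction modulo $\ell$,
and a modular representation of a finite group lifts virtually to
characteristic zero \cite[Theorem 33]{Ser}.

\begin{lemma}[{cf.\ \cite[\S2.4]{KL85} and \cite[\S2.3]{Lau87}}]\label{lem:phase}
Suppose that $\cA$ is smooth near $\infty$. Then $\widehat\cA$ is smooth on
$\mathbb G_m$. Let $\bar\eta_0$ and $\bar\eta_\infty$ be geometric generic
points of the henselizations of the $t$-line at $0$ and $\infty$. There are a
canonical distinguished triangle and a canonical isomorphism
\begin{gather}
R\Gamma_c(\Aff^1_\bk,\cA)\to\widehat\cA_{\bar\eta_0}\to
\cA_\infty(-1)[-1]\to,\label{eq:zero}\\
\widehat\cA_{\bar\eta_\infty}\cong
\bigoplus_{a\in\Aff^1(\bk)}\mathfrak F_a\bigl(R\Phi_a(\cA,\mathrm{id})\bigr).
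\label{eq:infty}
\end{gather}
The inertia group at $0$ acts trivially on the outer terms of \eqref{eq:zero}.
\end{lemma}

\begin{proof}
We first compute $\Phi_{a,b}(\Lambda)$. It is zero when $a,b\ne\infty$. To treat
$a\ne\infty$ and $b=\infty$, make the radicial base change $t=\tau^{-p}$. With
$w=\tau z$, the covering $z^p-z=xt$ extends to the finite covering
$w^p-\tau^{p-1}w=x$ of the $(x,\tau)$-plane. This covering is smooth over the
$\tau$-line and bijective over $\tau=0$. So the direct image of $\Lambda$ has
nearby cycles with all stalks equal to $\Lambda$. Over $\tau\ne0$ this direct
image has $\Lambda\oplus\cL$ as a direct summand. Hence $\cL$ has no nearby
cycles there, and $\Phi_{a,\infty}(\Lambda)=0$.

Thus for every $b$ only $a=\infty$ can contribute, and proper base change gives
$\Phi_{\infty,b}(\Lambda)=R\Phi_b(\widehat\Lambda,\mathrm{id})$. But
$\widehat\Lambda$ is the skyscraper $\Lambda(-1)[-2]$ at $0$. Therefore
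$\Phi_{\infty,0}(\Lambda)=\Lambda(-1)[-1]$, and all other $\Phi_{a,b}(\Lambda)$
vanish.

If $\cA$ is smooth at $a$, then
$\Phi_{a,b}(\cA)=\cA_a\otimes\Phi_{a,b}(\Lambda)$. If $a,b\ne\infty$, then
$\Phi_{a,b}(\cA)=0$, since $\cL$ is smooth at $(a,b)$ and $\pr_2$ is locally
acyclic relative to $\pr_1^*\cA$ \cite[Th.\ finitude, 2.16]{SGA}. Proper base
change now gives the smoothness on $\mathbb G_m$ and the assertions at $0$. As
$\widehat\cA_\infty=0$, it also gives
$\widehat\cA_{\bar\eta_\infty}=\bigoplus_{a\ne\infty}\Phi_{a,\infty}(\cA)$.
Finally, on $T_a$ there is a distinguished triangle
\[
\cA_a\to\cA\to j_!R\Phi_a(\cA,\mathrm{id})\to
\]
whose first term is constant, and is therefore killed by $\Phi_{a,\infty}$.
This proves \eqref{eq:infty}.
\end{proof}

\subsection{Determinant along a pencil}
\subsubsection{}
Let $X$, $\F$ and $\G$ be as in \ref{sub:absolute}. For a closed subscheme
$W\subseteq X$, define a virtual representation of $\Gal(\bk/k)$ by
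\[
\Delta(W)=[R\Gamma(W_\bk,\F\otimes\G)]-m\,[R\Gamma(W_\bk,\F)].
\]
Theorem~\ref{thm:abs} says that $\Delta(X)$ has dimension $0$ and that
$\Frob_k$ has determinant $\langle\G,cc_X(\F)\rangle$ on it.

\begin{proposition}\label{prop:det}
For a general pencil over $k$, the virtual representation
\[
\Theta=\Delta(X)-\Delta(H)+\Delta(Z)(-1)-\Delta(H)(-1)
\]
has dimension $0$, and $\det(\Frob_k;\Theta)=\langle\G,\mu\rangle$.
\end{proposition}

\begin{proof}
The statement is unaffected by extending $\Lambda$, so we may assume that
$\psi$ exists. Let $Y\subseteq X\times\PP^1$ be the hypersurface $g_a(x)=0$,
with projections $\rho\colon Y\to X$ and $\pi\colon Y\to\PP^1$. Over $X-Z$ it is
the graph of $g_0/g_\infty$, so the notation $\pi$ is consistent. At a point
$(x,a)$ of $Y-\Sigma$, the differential of the equation of $Y$ has
$T^*X$-component $dg_a(x)\notin C$. Hence $Y$ is smooth there, and no non-zero
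conormal vector of $Y$ has its $T^*X$-component in $C$. By (A), $\pi$ is locally
acyclic outside $\Sigma$ relative to $\rho^*\F$, and so also relative to
$\rho^*(\F\otimes\G)$. Put
\[
\cA=R\pi_*\rho^*(\F\otimes\G),\qquad\cB=R\pi_*\rho^*\F.
\]
Both are smooth near $\infty$. By Lemma~\ref{lem:phase} we obtain a character
\[
\lambda=\det\widehat\cA\otimes(\det\widehat\cB)^{\otimes-m}\colon
\pi_1(\mathbb G_{m,k})\to\Lambda^\times.
\]
We compute it on the decomposition groups at $0$ and at $\infty$.

\smallskip
\emph{At $0$.} The fiber $\pi^{-1}(\infty)$ is $H$, and $\pi^{-1}(\Aff^1)$ is
the disjoint union of the strata $X-H$ and $Z\times\Aff^1$. So \eqref{eq:zero}
gives
\begin{equation}\label{eq:theta}
[\widehat\cA_{\bar\eta_0}]-m\,[\widehat\cB_{\bar\eta_0}]=\Theta
\end{equation}
as virtual representations of the decomposition group. Thus $\lambda$ is
unramified at $0$, with value $\det(\Frob_k;\Theta)$ on Frobenius.

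\smallskip
\emph{At $\infty$.} By proper base change, $R\Phi_a(\cB,\mathrm{id})$ is the
direct sum of the complexes $R\Phi_y(\F,\pi)$ over the points
$y\in\Sigma(\bk)$ above $a$. For $\cA$ the summands are
$R\Phi_y(\F,\pi)\otimes\G_y$, because $\G$ is constant on the strict
henselization at $y$. Put $E_y=\mathfrak F_{\pi(y)}(R\Phi_y(\F,\pi))$. Then
\eqref{eq:infty} and \eqref{eq:rank} give
\begin{equation}\label{eq:sum}
\widehat\cB_{\bar\eta_\infty}\cong\bigoplus_{y\in\Sigma(\bk)}E_y,\qquad
\widehat\cA_{\bar\eta_\infty}\cong\bigoplus_{y\in\Sigma(\bk)}E_y\otimes\G_y,
\qquad\dim E_y=\mu_y.
\end{equation}
In particular the rank of $\widehat\cA$ on $\mathbb G_m$ is $m$ times that of
$\widehat\cB$, so $\dim\Theta=0$ by \eqref{eq:theta}.

The isomorphisms in \eqref{eq:sum} are canonical. Hence the decomposition group
permutes the summands through its action on $\Sigma(\bk)$, and acts diagonally
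on the tensor products. The inertia group fixes each $y$ and acts trivially on
$\G_y$, so $\lambda$ is unramified at $\infty$.

Let $\sigma$ be a lift of $\Frob_k$ to the decomposition group. Its orbits in
$\Sigma(\bk)$ are the closed points of $\Sigma$. When $\sigma$ cyclically
permutes vector spaces $U_1,\dots,U_d$, its determinant on their direct sum is
$(-1)^{(d-1)\dim U_1}\det(\sigma^d;U_1)$. Apply this to the cohomology groups of
the two sums in \eqref{eq:sum}. The signs cancel in $\lambda(\sigma)$, and a
closed point $y$ of degree $d$ contributes
\[
\frac{\det(\sigma^d;E_{\bar y}\otimes\G_{\bar y})}
     {\det(\sigma^d;E_{\bar y})^m}
=\det(\Frob_y;\G_{\bar y})^{\mu_y}.
\]
Thus $\lambda(\sigma)=\langle\G,\mu\rangle$.

\smallskip
Being unramified at $0$ and at $\infty$, the character $\lambda$ factors through
$\pi_1(\PP^1_k)=\Gal(\bk/k)$. The two values we have computed are therefore
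equal.
\end{proof}

\subsection{Proofs of the twist formulas}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
We use induction on $n$, for all finite fields at once. Suppose first that there
is a general pencil over $k$. The theorem holds for $H$ and $Z$, since they are
empty or of smaller dimension (for $n=0$ both are empty). In particular
$\Delta(H)$ and $\Delta(Z)$ have dimension $0$, so a Tate twist does not change
their determinants. Propositions~\ref{prop:det} and~\ref{prop:cycle} now give
$\dim\Delta(X)=0$ and
\[
\det(\Frob_k;\Delta(X))
=\bigl\langle\G,\ \mu+2\,cc_H(\F|_H)-cc_Z(\F|_Z)\bigr\rangle
=\langle\G,cc_X(\F)\rangle.
\]

An extension of $k$ of degree $e$ preserves Euler characteristics and raises
both sides of \eqref{eq:abs} to the $e$-th power. For the right side, this is
because pull-back followed by push-forward multiplies a $0$-cycle by $e$. By
Lemma~\ref{lem:pencil}, the case just treated applies over the extensions of
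degrees $e$ and $e+1$ when $e$ is large. Dividing the two resulting equalities
gives \eqref{eq:abs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By (A), the proper morphism $f$ is locally acyclic relative to $\F$ and to
$\F\otimes\G$. So $Rf_*\F$ and $Rf_*(\F\otimes\G)$ are smooth, and we have to
compare two continuous characters of $\pi_1^{\rm ab}(S)$.

Since $\dim SS(\F)\le n+r$, there is a dense open subset $U\subseteq S$ over
which the fibers of $SS(\F)$ have dimension at most $n$. For a closed point
$s\in U$, the fiber $X_s$ is then properly transversal to $SS(\F)$. Apply
Lemma~\ref{lem:segre} to $T^*X\to T^*(X/S)$, and then use
Corollary~\ref{cor:restrict}:
\begin{align*}
i_s^!\,cc_{X/S}(\F)
&=(-1)^r\,i_s^!\{c(\Omega^1_{X/S})\cap\Seg(\F)\}_r\\
&=(-1)^r\{c(\Omega^1_{X_s})\cap i_s^!\Seg(\F)\}_0
=cc_{X_s}(\F|_{X_s}).
\end{align*}
By proper base change, \eqref{eq:pairing} and Theorem~\ref{thm:abs} over $k(s)$,
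the two characters agree on $\Frob_s$. As $S$ is normal, $\pi_1(U)$ maps onto
$\pi_1(S)$. By Chebotarev's theorem, the elements $\Frob_s$ with $s\in U$
therefore generate a dense subgroup of $\pi_1^{\rm ab}(S)$, and the two
characters are equal.
\end{proof}

\end{document}
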